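\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Solvability of the parabolic Anderson equation]
{A short proof of the solvability criterion for the parabolic Anderson equation with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Z.-Q. Chen and Y. Hu on the equation $\partial_tu=\frac12\Delta u+u\dot W$, where $W$ is a fractional Brownian sheet with Hurst parameters $H_0\ge1/2$ and $H_1,\dots,H_d$. Their existence statements for $d\ge2$ are false without the condition $\min_{1\le k\le d}H_k+2H_0>5/4$. We prove them under this condition and show that it is necessary, so every parameter for which they are true is covered. One argument treats all dimensions, white and fractional time, and the critical case. Its main step is a Cauchy--Schwarz inequality that gives different Hurst parameters to alternate points of a chaos kernel.
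\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and consider the parabolic Anderson equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
The noise is $\dot W=\partial_t\partial_{x_1}\cdots\partial_{x_d}W$, where $W$ is the centered Gaussian field with
\[
\E[W(s,x)W(t,y)]=R_{H_0}(s,t)\prod_{k=1}^dR_{H_k}(x_k,y_k).
\]
Here $R_h(s,t)=\frac12(|s|^{2h}+|t|^{2h}-|s-t|^{2h})$, $H_0\in[1/2,1)$ and $H_1,\dots,H_d\in(0,1)$. A solution always means a square integrable random field solution in the It\^o--Skorohod sense (Definition \ref{d:sol}). We write $p_t$ for the heat kernel of $\frac12\Delta$ and assume that $p_t*|u_0|$ is finite at the times considered, as it is for bounded $u_0$. Put
\[
H^*=H_1+\dots+H_d,\qquad H_{\min}=\min\{H_1,\dots,H_d\}.
\]

If all spatial parameters exceed $1/2$, the condition $H^*>d-1$ gives a global solution \cite{HHNT}. Rough spatial noise was treated in \cite{HHLNT} for $d=1$, $H_0=1/2$, $H_1>1/4$. X. Chen \cite{Chen} gave a sufficient condition in every dimension, which for $d=1$ reads $H_0+H_1>3/4$. Z.-Q. Chen and Hu \cite[Theorems 1.1 and 1.3]{CH} found necessary conditions. They also stated that, for $d\ge2$, a global solution exists whenever $H^*>d-1$, and a local one whenever $H^*=d-1$ and $H_0>1/2$. For existence in dimension one they rely on \cite{Chen}.

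The closest later work is that of Liu, Hu and Wang \cite{LHW}, who take $u_0\equiv1$. They noticed that a condition is missing from \cite{CH} when $H_0=1/2$, and found the right criterion in that case. For $H_0>1/2$ they proved the existence statements under the extra hypothesis $\sum_{k=1}^d(3/4-H_k)^+<H_0$. Using Brascamp--Lieb inequalities, they also showed that $H_1+2H_0>5/4$ suffices when $d=1$ and $H_1>1/20$, and they conjectured that the restriction $H_1>1/20$ can be dropped.

We prove the two theorems of \cite{CH} in the following corrected form.

\begin{theorem}\label{t:white}
Let $H_0=1/2$.
\begin{enumerate}
\item[\rm(i)] If
\begin{equation}\label{e:white}
H^*>d-1\quad\text{and}\quad H_{\min}>1/4,
\end{equation}
then \eqref{spde} has exactly one global solution. For $t>0$, $x\in\R^d$ and $p\ge2$,
\[
\E|u(t,x)|^p\le\big(2\,p_t*|u_0|(x)\big)^p\exp\Big(C\,t\,p^{\frac{H^*-d+2}{H^*-d+1}}\Big),
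\]
where $C$ depends only on $d$ and the Hurst parameters.
\item[\rm(ii)] Let $\inf u_0>0$ or $\sup u_0<0$. If a local solution exists, then \eqref{e:white} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:frac}
Let $H_0>1/2$.
\begin{enumerate}
\item[\rm(i)] Assume
\begin{equation}\label{e:R}
H_{\min}+2H_0>5/4 .
\end{equation}
If $H^*>d-1$, then \eqref{spde} has exactly one global solution. For $t>0$, $x\in\R^d$ and $p\ge2$,
\[
\E|u(t,x)|^p\le\big(2\,p_t*|u_0|(x)\big)^p\exp\Big(C\,t^{\frac{H^*-d+2H_0}{H^*-d+1}}\,p^{\frac{H^*-d+2}{H^*-d+1}}\Big),
\]
where $C$ depends only on $d$ and the Hurst parameters. If $H^*=d-1$, then \eqref{spde} has a unique local solution.
\item[\rm(ii)] Let $\inf u_0>0$ or $\sup u_0<0$. If a local solution exists, then \eqref{e:R} holds and $H^*\ge d-1$. In particular,
\begin{equation}\label{e:CH}
H^*+2H_0>(3d+2)/4 .
\end{equation}
If a global solution exists, then $H^*>d-1$.
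\end{enumerate}
\end{theorem}

Note that for $H_0=1/2$, condition \eqref{e:R} is the second half of \eqref{e:white}.

\begin{remark}
These statements compare with those of \cite{CH} as follows.
\begin{enumerate}
\item[(i)] For $d\ge2$, \cite{CH} does not assume \eqref{e:R}, and its existence claims fail as printed. For instance, let $d=2$, $(H_1,H_2)=(1/5,9/10)$, $1/2\le H_0\le21/40$ and $u_0\equiv1$. Then $H^*>d-1$, but by parts (ii) there is no local solution. In the proof in \cite{CH}, the negative moment estimate (4.5) is applied to the exponent $1-2H_k$ even when that exponent is positive.
\item[(ii)] Since \eqref{e:R} is necessary, adding it removes only parameters for which the claims are false. It is automatic when $H_0\ge5/8$. When $d=1$ it follows from the hypothesis $H_0+H_1>3/4$ of \cite{CH}.
\item[(iii)] The exponents in the moment bounds are those of \cite{CH}. The prefactor is printed there as a constant independent of $p$. It has to be read as a $p$-th power, as $u_0\equiv2$ and $t=0$ show.
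\item[(iv)] The case $d=1$ of Theorem \ref{t:frac} proves the conjecture of \cite{LHW}.
\end{enumerate}
\end{remark}

Here is the idea of the existence proof. The spectral density of the noise is log-linear in the Hurst parameters. By Cauchy--Schwarz we may therefore use one set of parameters at the first, third, fifth, \dots\ time of a chaos kernel and another set at the remaining times, provided the two sets average to the true one. We choose one of the sets to be nowhere rough. Given the Brownian path at the times carrying that set, the other points are independent. Each of them contributes one Gaussian integral and one beta integral, and what remains is a Dirichlet integral. This replaces the estimates for products of dependent Gaussian variables in \cite{CH}, the appeal to \cite{Chen} for $d=1$, and the Brascamp--Lieb analysis of \cite{LHW}.

The other ingredients are known. The chaos expansion, the use of the Hardy--Littlewood inequality in time, and the Feynman--Kac formula for second moments are in \cite{HN,HHNT}. The Brownian bridge form of the kernels comes from \cite{HLN,BC}. It was applied in \cite{BCM} to obtain our moment bound when $d=1$, $H_1<1/2$ and $H_0+H_1>3/4$. Testing necessity on the second chaos is the approach of \cite{CH}, and the conditions we obtain from the first two chaoses also follow from \cite{HLT,LHW} when $u_0\equiv1$. Finally, separating the odd and even factors of a chain by Cauchy--Schwarz, and integrating by means of successive conditional variances, are familiar from moment estimates for local times. What appears to be new is the alternation of Hurst parameters, in time as well as in space, combined with a mixed norm.

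Section \ref{s:pre} collects the tools. Section \ref{s:nec} proves parts (ii) of both theorems, and Section \ref{s:suf} proves parts (i). The letters $c,C$ denote positive constants that may change from line to line and never depend on the chaos order $n$.

\section{Preliminaries}\label{s:pre}

Set
\[
a=(1-H_1,\dots,1-H_d),\qquad A=\sum_{k=1}^da_k=d-H^*,\qquad \kappa=2H_0-A .
\]
For $b\in(0,\infty)^d$ let $\mu_b(d\zeta)=\prod_k|\zeta_k|^{2b_k-1}d\zeta$ on $\R^d$. For $v>0$ and $\eta\in\R^d$,
\begin{equation}\label{e:gauss}
\int_{\R^d}e^{-v|\zeta+\eta|^2}\mu_b(d\zeta)\le C_b\,v^{-(b_1+\dots+b_d)}
\quad\text{if $\eta=0$ or $b\in(0,\tfrac12]^d$.}
\end{equation}
Indeed, the integral factorizes, and scaling reduces it to $v=1$. If $b_k\le1/2$, the bound $|z|^{2b_k-1}\le1+|z|^{2b_k-1}\one_{\{|z|\le1\}}$ makes the $k$-th factor bounded uniformly in $\eta$.

Let $c_h=\Gamma(2h+1)\sin(\pi h)/(2\pi)$. The spatial spectral measure of $\dot W$ is $\mu=c_{H_1}\cdots c_{H_d}\,\mu_a$, which is homogeneous of degree $2A$. Its time covariance is $\gamma(s)=H_0(2H_0-1)|s|^{2H_0-2}$, or $\gamma=\delta_0$ when $H_0=1/2$. In both cases
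\begin{equation}\label{e:gamma}
\gamma\ge0,\qquad \int_L\int_L\gamma(s-r)\,ds\,dr=|L|^{2H_0}\quad\text{for every interval }L.
\end{equation}
Let $\Phi(s,\xi)$ be bounded and measurable on $[0,t]^n\times(\R^d)^n$, and let $\widetilde\Phi(\tau,\xi)$ be its Fourier transform in $s$. Define $\|\Phi\|\in[0,\infty]$ by either of the equal expressions
\begin{align}
\|\Phi\|^2&=\int\bigg(\iint\Phi(s,\xi)\overline{\Phi(r,\xi)}\prod_{j=1}^n\gamma(s_j-r_j)\,ds\,dr\bigg)\mu^{\otimes n}(d\xi)\label{e:time}\\
&=c_{H_0}^n\iint|\widetilde\Phi(\tau,\xi)|^2\prod_{j=1}^n|\tau_j|^{1-2H_0}\,d\tau\,\mu^{\otimes n}(d\xi).\label{e:freq}
\end{align}
Write $\widehat f$ for the Fourier transform of $f$ in the space variables. The noise is an isonormal process over the completion $\HH$ of $C_c^\infty((0,\infty)\times\R^d)$ under $f\mapsto\|\widehat f\|$. An integrable kernel $f$ in $n$ space-time variables belongs to $\HH^{\otimes n}$ exactly when $\|\widehat f\|<\infty$, and this is its norm.

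We use the following standard facts about the multiple integrals $I_n$ and the Skorohod integral $\delta$; see \cite[Sections 1.1, 1.3 and 1.4]{Nu}. Integrals of different orders are orthogonal. For symmetric $f$ and $p\ge2$,
\begin{equation}\label{e:hyper}
\E[I_n(f)^2]=n!\,\|\widehat f\|^2,\qquad \|I_n(f)\|_{L^p(\Omega)}\le p^{n/2}\|I_n(f)\|_{L^2(\Omega)} .
\end{equation}
An element $\sum_nI_n(g_n)$ of $L^2(\Omega;\HH)$ lies in the domain of $\delta$ if and only if $\sum_nI_{n+1}(\operatorname{sym}g_n)$ converges in $L^2(\Omega)$, and this sum is then its Skorohod integral. For $H_0=1/2$ and predictable integrands, $\delta$ is the It\^o integral.

We also need the one-dimensional Hardy--Littlewood inequality (see \cite{MMV}): for $h\in[1/2,1)$ and bounded measurable $\varphi$ on $[0,1]$,
\begin{equation}\label{e:HL}
\int_\R|\widetilde\varphi(\tau)|^2|\tau|^{1-2h}d\tau\le C_h^2\,\|\varphi\|_{L^{1/h}}^2 .
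\end{equation}
For $h=1/2$ this is Plancherel's identity. The inequality can be iterated with a different exponent in each variable.

\begin{lemma}\label{l:HL}
Let $h_1,\dots,h_n\in[1/2,1)$, let $\nu$ be a $\sigma$-finite measure on $(\R^d)^n$, and let $\Phi$ be bounded and measurable on $[0,1]^n\times(\R^d)^n$. Put $g(s)=\|\Phi(s,\cdot)\|_{L^2(\nu)}$. Then
\[
\bigg(\iint|\widetilde\Phi|^2\prod_j|\tau_j|^{1-2h_j}d\tau\,d\nu\bigg)^{1/2}
\le\Big(\prod_jC_{h_j}\Big)\Big\|\cdots\|g\|_{L^{1/h_n}(ds_n)}\cdots\Big\|_{L^{1/h_1}(ds_1)} .
\]
\end{lemma}

\begin{proof}
Apply \eqref{e:HL} in the first variable, with $\tau_2,\dots,\tau_n,\xi$ fixed. Since $1/h_1\le2$, Minkowski's integral inequality moves the $L^{1/h_1}(ds_1)$ norm outside the weighted $L^2$ norm in $(\tau_2,\dots,\tau_n,\xi)$. Now fix $s_1$ and repeat.
\end{proof}

\section{Necessary condition}\label{s:nec}

\begin{definition}\label{d:sol}
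Let $0<T\le\infty$. A predictable field $u$ on $[0,T)\times\R^d$ with $u(0,\cdot)=u_0$ and $\E[u(t,x)^2]<\infty$ is a \emph{solution} of \eqref{spde} if, for all $0<t<T$ and $x\in\R^d$, the field $U_{t,x}(s,y)=\one_{\{s<t\}}p_{t-s}(x-y)u(s,y)$ belongs to $\operatorname{Dom}\delta\subset L^2(\Omega;\HH)$ and
\[
u(t,x)=p_t*u_0(x)+\delta(U_{t,x})\quad\text{a.s.}
\]
It is \emph{global} if $T=\infty$. A \emph{local} solution is a solution for some $T>0$.
\end{definition}

Fix $(t,x)$. Let $F_0=p_t*u_0(x)$, and let $F_n$ be the symmetric function on $([0,t]\times\R^d)^n$ given for $s_1<\dots<s_n$ by
\[
F_n(s,y)=p_{t-s_n}(x-y_n)\,p_{s_n-s_{n-1}}(y_n-y_{n-1})\cdots p_{s_2-s_1}(y_2-y_1)\,(p_{s_1}*u_0)(y_1).
\]
Comparing chaos components in Definition \ref{d:sol} gives, by induction on $n$, the usual expansion \cite{HN,HHNT}: every solution satisfies
\begin{equation}\label{e:chaos}
u(t,x)=\sum_{n\ge0}\frac{I_n(F_n)}{n!},\qquad
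\E[u(t,x)^2]=S(u_0):=\sum_{n\ge0}\frac{\|\widehat F_n\|^2}{n!}.
\end{equation}
In particular, solutions are unique. If $B$ is a standard Brownian motion in $\R^d$, then
\begin{equation}\label{e:BM}
\widehat F_n(s,\xi)=\E\Big[u_0(x+B_t)\prod_{j=1}^ne^{-\mathrm i\,\xi_j\cdot(x+B_{t-s_j})}\Big].
\end{equation}

\begin{proof}[Proof of part (ii) of Theorems \ref{t:white} and \ref{t:frac}]
By linearity we may assume $\inf u_0>0$. Take $x=0$ and $0<t<T$, so that $S(u_0)<\infty$.

\smallskip\noindent\emph{Step 1: reduction to $u_0\equiv1$.}
Define $S_R(u_0)$ like $S(u_0)$, with $\mu$ restricted to $\{|\zeta|\le R\}$. By \eqref{e:freq}, $S_R\uparrow S$ as $R\to\infty$. Let $B'$ be an independent copy of $B$. Inserting \eqref{e:BM} into \eqref{e:time} and summing over $n$ gives
\begin{equation}\label{e:FK}
S_R(u_0)=\E\big[u_0(B_t)u_0(B'_t)\,e^{Q_R}\big],
\end{equation}
where $Q_R$ is the bounded real random variable
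\[
Q_R=\int_0^t\!\!\int_0^t\gamma(s-r)\int_{|\zeta|\le R}\cos\big(\zeta\cdot(B_s-B'_r)\big)\,\mu(d\zeta)\,ds\,dr .
\]
Hence $(\inf u_0)^2S(1)\le S(u_0)<\infty$. From now on $u_0\equiv1$, so that
\[
\widehat F_n(s,\xi)=\exp\Big(-\tfrac12\Var\sum_j\xi_j\cdot B_{t-s_j}\Big)>0 .
\]
Restricting the domain of integration in \eqref{e:time} therefore gives lower bounds. In Steps 2 and 3 the constants may depend on $t$.

\smallskip\noindent\emph{Step 2: the first chaos.}
We have $\widehat F_1(s,\xi)\ge e^{-1/2}$ when $t-s\le|\xi|^{-2}$. By \eqref{e:gamma},
\[
\infty>\|\widehat F_1\|^2\ge c\int_{|\xi|^2>1/t}|\xi|^{-4H_0}\mu(d\xi)
=c'\int_{t^{-1/2}}^\infty\rho^{2A-4H_0-1}d\rho .
\]
Thus $A<2H_0$, that is, $H^*+2H_0>d$.

\smallskip\noindent\emph{Step 3: the second chaos.}
Fix $k$ and let $\mathbf e_k$ be the $k$-th unit vector. For integers $N\ge1$, let $D_N$ be the set of $(\xi_1,\xi_2)$ such that $\xi_1$ and $-\xi_2$ both lie in $N\mathbf e_k+[0,1)^d$. These sets are disjoint, and $\mu^{\otimes2}(D_N)\ge cN^{2-4H_k}$. Cut $[0,t]$ into $N^2$ equal intervals. If $\xi\in D_N$ and $s_1,s_2$ lie in the same interval, then
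\[
\xi_1\cdot B_{t-s_1}+\xi_2\cdot B_{t-s_2}=\xi_1\cdot(B_{t-s_1}-B_{t-s_2})+(\xi_1+\xi_2)\cdot B_{t-s_2}
\]
has variance bounded uniformly in $N$, so $\widehat F_2(s,\xi)\ge c$. For $\xi\in D_N$, keep only the part of \eqref{e:time} where $s_1,s_2,r_1,r_2$ all lie in one interval. By \eqref{e:gamma},
\[
\infty>\|\widehat F_2\|^2\ge c\sum_{N\ge1}N^{2-4H_k}\cdot N^2\cdot(N^{-2})^{4H_0}=c\sum_{N\ge1}N^{4-4H_k-8H_0}.
\]
Thus $H_k+2H_0>5/4$ for each $k$, which is \eqref{e:R}.

For $H_0=1/2$, Steps 2 and 3 give \eqref{e:white}. Inequality \eqref{e:CH} is Step 3 when $d=1$. When $d\ge2$ it follows from Step 2, because $d\ge(3d+2)/4$. This proves all the necessary conditions of \cite{CH}. The last step is needed only for the sharper assertions of Theorem \ref{t:frac}(ii).

\smallskip\noindent\emph{Step 4: the threshold $d-1$.}
We use the standard confinement bound in \eqref{e:FK}. With probability at least $ce^{-CtR^2}$, both $|B|$ and $|B'|$ stay below $1/(2R)$ on $[0,t]$. On this event the cosine in $Q_R$ is at least $1/2$. Hence
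\[
S(1)\ge c\exp\big(c\,t^{2H_0}R^{2A}-C\,tR^2\big),
\]
with constants independent of $t$ and $R$. Letting $R\to\infty$ gives $A\le1$. If $A=1$, it also gives $t^{2H_0-1}\le C/c$, which rules out a global solution when $H_0>1/2$.
\end{proof}

\section{Sufficient condition}\label{s:suf}

In every case covered by part (i) of either theorem,
\begin{equation}\label{e:hyp}
A\le1,\qquad A<2H_0,\qquad H_{\min}+2H_0>5/4 .
\end{equation}
We assume \eqref{e:hyp} throughout this section, and constants depend only on $d$ and the Hurst parameters. We first write $(H_0,a)$ as the midpoint of two parameter sets $(h,b)$ and $(h',b')$, the first of which is nowhere rough.

\begin{lemma}\label{l:split}
There are $h,h'\in[1/2,1)$, $b\in(0,1/2]^d$ and $b'\in(0,\infty)^d$ such that
\[
h+h'=2H_0,\quad b+b'=2a,\quad \beta:=\sum_kb_k<2h,\quad \beta':=\sum_kb'_k<2h' .
\]
\end{lemma}

\begin{proof}
Take $(h,h')=(\frac12,2H_0-\frac12)$ if $H_0<3/4$, and $h=h'=H_0$ otherwise. Then $2h'$ exceeds $2A-1$ and every $2a_k-\frac12$. In the first case this restates the last two conditions of \eqref{e:hyp}, and in the second it holds because $2h'\ge3/2$.

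Let $q_k=\min(2a_k,\frac12)$ and $M=\sum_kq_k$. If $M<1$, then at most one $q_k$ equals $\frac12$, so the sum $2A-M=\sum_k(2a_k-\frac12)^+$ has at most one nonzero term. Hence $2A-\min(M,1)<2h'$ whatever the value of $M$. Put $b_k=\theta q_k/\max(M,1)$ and $b'=2a-b$, with $\theta<1$ close to $1$. Then $\beta=\theta\min(M,1)<1\le2h$ and $\beta'=2A-\beta<2h'$.
\end{proof}

Let $X$ be a Brownian bridge in $\R^d$ on $[0,t]$ from $0$ to $0$, and set
\[
V_t(s,\xi)=\Var\sum_{j=1}^n\xi_j\cdot X_{s_j}.
\]
Given $B_t$, the path $s\mapsto B_{t-s}$ is an affine function plus a copy of $X$. So \eqref{e:BM} yields
\begin{equation}\label{e:bridge}
|\widehat F_n(s,\xi)|\le w\,e^{-V_t(s,\xi)/2},\qquad w:=p_t*|u_0|(x).
\end{equation}

\begin{proposition}\label{p:main}
If $n\ge1$ and $\Phi$ is measurable on $[0,t]^n\times(\R^d)^n$ with $|\Phi|^2\le e^{-V_t}$, then
\[
\|\Phi\|^2\le C^n\,t^{\kappa n}\,(n!)^A .
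\]
\end{proposition}

\begin{proof}
We have $V_t(ts,\xi/\sqrt t)=V_1(s,\xi)$, and this change of variables in \eqref{e:time} produces the factor $t^{(2H_0-A)n}$. So let $t=1$.

\smallskip\noindent\emph{Step 1: alternating the parameters.}
Rank $s_1,\dots,s_n$ in increasing order, ignoring the null set where two coincide. Partition $(0,1)^n$ into at most $2^n$ sets according to which indices have odd rank. By the triangle inequality it suffices to bound $\Psi=\one_E(s)\Phi$ for one such set $E$. For $J\subset\{1,\dots,n\}$ put
\[
N_J^2=\iint|\widetilde\Psi(\tau,\xi)|^2\prod_{j\in J}|\tau_j|^{1-2h}d\tau_j\,\mu_b(d\xi_j)\prod_{j\notin J}|\tau_j|^{1-2h'}d\tau_j\,\mu_{b'}(d\xi_j).
\]
By Lemma \ref{l:split}, the weight in \eqref{e:freq} is, up to a factor $C^n$, the geometric mean of the weights in $N_J^2$ and $N_{J^c}^2$. The Cauchy--Schwarz inequality gives
\[
\|\Psi\|^2\le C^nN_JN_{J^c}.
\]
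It is therefore enough to prove
\begin{equation}\label{e:goal}
N_J\le C^n(n!)^{A/2}
\end{equation}
when $J$ is the set of indices of odd rank on $E$, or the set of indices of even rank.

Fix such a $J$ and let $m=|J|$, so that $|m-n/2|\le1/2$. For $s\in E$, list the times $s_j$, $j\in J$, as $r_1<\dots<r_m$. Put $r_0=0$, $r_{m+1}=1$ and $\ell_i=r_{i+1}-r_i$ for $0\le i\le m$. Each gap $(r_i,r_{i+1})$ contains at most one of the other $n-m$ times. Call the gap \emph{occupied} if it contains one. Which gaps are occupied depends only on $E$ and $J$, and only the first and the last can be empty.

\smallskip\noindent\emph{Step 2: the space integral.}
Fix $s\in E$. Order the indices by taking first those of $J$, by increasing time, and then the others. Let $Z_j$ be $X_{s_j}$ minus its conditional expectation given the preceding $X_{s_l}$. The $Z_j$ are independent centered Gaussian vectors with covariances $v_jI_d$. By the Markov property of the bridge,
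\[
v_j=\ell_{i-1}\frac{1-r_i}{1-r_{i-1}}\ \ \text{if }s_j=r_i,\qquad
v_j=\frac{(s_j-r_i)(r_{i+1}-s_j)}{\ell_i}\ \ \text{if }r_i<s_j<r_{i+1},
\]
and $X_{s_j}-Z_j$ is a linear combination of the preceding $Z_l$ with $l\in J$ only. Here we use that no gap contains two points. Consequently
\[
V_1(s,\xi)=\sum_{j\in J}v_j|\xi_j+\eta_j|^2+\sum_{j\notin J}v_j|\xi_j|^2,
\]
where $\eta_j$ is a linear combination of the $\xi_l$ that come after $\xi_j$.

Integrate the $\xi_j$ in the chosen order, using \eqref{e:gauss}. The shifts $\eta_j$ occur only against $\mu_b$, where they are allowed. The product $\prod_{j\in J}v_j$ telescopes to $\ell_0\cdots\ell_m$, so
\begin{equation}\label{e:space}
g(s)^2:=\int|\Psi(s,\xi)|^2\prod_{j\in J}\mu_b(d\xi_j)\prod_{j\notin J}\mu_{b'}(d\xi_j)
\le C^n\,\one_E(s)\prod_{i=0}^m\ell_i^{-\beta}\prod_{j\notin J}v_j^{-\beta'} .
\end{equation}

\smallskip\noindent\emph{Step 3: the time integral.}
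Lemma \ref{l:HL}, with the variables of $J$ listed first, gives
\[
N_J\le C^n\Big\|\,\|g\|_{L^{1/h'}(ds_{J^c})}\Big\|_{L^{1/h}(ds_J)} .
\]
Since $\beta'<2h'$, the point in an occupied gap contributes a convergent beta integral:
\[
\bigg(\int_0^{\ell}\Big(\frac{z(\ell-z)}{\ell}\Big)^{-\beta'/(2h')}dz\bigg)^{h'}=C\,\ell^{\,h'-\beta'/2}.
\]
There are $(n-m)!$ ways to assign the indices of $J^c$ to the occupied gaps. Also $h'-(\beta+\beta')/2=h'-A=\kappa-h$. Hence \eqref{e:space} gives
\[
\|g\|_{L^{1/h'}(ds_{J^c})}\le C^n\big((n-m)!\big)^{h'}\prod_{i=0}^m\ell_i^{\,\lambda_i-h},
\]
where $\lambda_i=\kappa>0$ for an occupied gap and $\lambda_i=h-\beta/2>0$ for an empty one. Now use Dirichlet's formula
\[
\int_{0<r_1<\dots<r_m<1}\prod_{i=0}^m\ell_i^{\,z_i-1}dr=\frac{\prod_i\Gamma(z_i)}{\Gamma(\sum_iz_i)}\qquad(z_i>0)
\]
with $z_i=\lambda_i/h$, once for each of the $m!$ orderings of $s_J$. We get
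\[
N_J\le C^n\,\frac{\big((n-m)!\big)^{h'}(m!)^h}{\Gamma\big(\sum_i\lambda_i/h\big)^h}.
\]
Both $m$ and $n-m$ equal $n/2+O(1)$, and $\sum_i\lambda_i=\kappa n/2+O(1)$. Stirling's formula therefore gives $N_J\le C^n(n!)^{(h'+h-\kappa)/2}$. Since $h+h'-\kappa=A$, this is \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of part (i) of Theorems \ref{t:white} and \ref{t:frac}]
Let $\varepsilon=1-A=H^*-d+1\ge0$, and let $G_n=F_n\one_{\{s_n=\max_js_j\}}$. Both $\widehat F_n$ and $\widehat G_n$ obey the bound \eqref{e:bridge}. By Proposition \ref{p:main}, there is a constant $C_0$ such that for $n\ge1$,
\begin{equation}\label{e:final}
\frac{\|\widehat F_n\|^2}{n!}+\frac{\|\widehat G_n\|^2}{(n-1)!}\le w^2\,\frac{(C_0t^\kappa)^n}{(n!)^\varepsilon}.
\end{equation}
The right side is summable for all $t$ if $\varepsilon>0$, and for $t<C_0^{-1/\kappa}$ if $\varepsilon=0$.

On this time range define $u$ by the series in \eqref{e:chaos}. It converges in $L^2(\Omega)$ and is adapted, and as usual we take a predictable version. The kernel of order $n-1$ of $U_{t,x}$ is $G_n/(n-1)!$, with $(s_n,y_n)$ as the free variable. So \eqref{e:final} shows that $U_{t,x}\in L^2(\Omega;\HH)$. The symmetrization of this kernel is $F_n/n!$. Hence $U_{t,x}\in\operatorname{Dom}\delta$ and $\delta(U_{t,x})=u(t,x)-F_0$. Thus $u$ is a solution, global if $H^*>d-1$ and local if $H^*=d-1$. It is unique by \eqref{e:chaos}.

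Finally, let $\varepsilon>0$ and $p\ge2$, and put $z=(4C_0\,p\,t^\kappa)^{1/\varepsilon}$. By \eqref{e:hyper} and \eqref{e:final},
\[
\|u(t,x)\|_{L^p(\Omega)}\le w\sum_{n\ge0}\frac{(C_0\,p\,t^\kappa)^{n/2}}{(n!)^{\varepsilon/2}}
=w\sum_{n\ge0}2^{-n}\Big(\frac{z^n}{n!}\Big)^{\varepsilon/2}\le2w\,e^{\varepsilon z/2}.
\]
Therefore $\E|u(t,x)|^p\le(2w)^p\exp(Ct^{\kappa/\varepsilon}p^{1+1/\varepsilon})$. This is the bound in Theorem \ref{t:frac}. When $H_0=1/2$ we have $\kappa=\varepsilon$, and it is the bound in Theorem \ref{t:white}.
\end{proof}

\end{document}
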